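\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bd}{bd}

\begin{document}
\title[Integral homology of Pfaffian sets]{Singly exponential bounds on the integral homology of sets definable by Pfaffian functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a set be defined by a first-order formula with Pfaffian functions and a fixed number of quantifier blocks. We prove a singly exponential upper bound on the rank of its integral homology and on the logarithm of the order of the torsion subgroup. The bound holds in all homological dimensions and needs no compactness assumptions. For sets defined by fewnomials it does not depend on the degrees.
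\end{abstract}
\maketitle

\section*{Introduction}

The theorems of Petrovskii, Oleinik, Milnor and Thom, and their Pfaffian analogues due to Khovanskii \cite{Khov}, bound the homology of a set by counting critical points. Such a count limits the number of generators of the homology groups. It gives no information on the relations, which depend on how the handles are attached.

For the ranks a lot is known. Gabrielov, Vorobjov and Zell \cite{GVZ} treated formulae whose quantifiers range over cubes and whose quantifier-free part is open or closed. Gabrielov and Vorobjov \cite{GV} introduced an approximation by compact sets and deduced a singly exponential bound for the projection of any semi-Pfaffian set. Recently Mansfield and Vorobjov \cite{MV} dealt with one quantifier alternation over cubes, for an arbitrary quantifier-free part.

The order of the torsion is usually estimated from a triangulation, as a minor of a boundary matrix (see, e.g., \cite{Soule}). Its logarithm is then bounded roughly by the number of simplices. Already for algebraic sets this gives a bound doubly exponential in the number of variables; see Kweon and Venkatesh \cite{KV}. For semialgebraic sets, the simplicial replacement of Basu and Karisani \cite{BK} handles the $k$-th homology group with the bound $(sd)^{n^{O(k)}}$, singly exponential when $k$ is fixed. For restricted sub-Pfaffian sets, the decompositions of Binyamini and Vorobjov \cite{BV} are polynomial in the degrees when all other parameters are fixed.

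Here we bound the logarithm of the order of the torsion singly exponentially, in all dimensions at once. The result applies to every first-order formula with a fixed number of quantifier blocks, and the Pfaffian functions need not be restricted to compact sets.

The idea is as follows. We sweep the set by parallel hyperplanes, using a cell complex of doubly exponential size. The transport of homology from one slice to another is a product of doubly exponentially many matrices, so its entries could a priori be triply exponential. However, apart from singly exponentially many moments, a Morse function on the moving slice provides a complete flag in its homology which does not change. Between these moments the matrices are unipotent and simultaneously triangular. A product of such matrices grows only polynomially in the number of factors.

\subsection*{Notations}
We write $H_*(X)=\bigoplus_k H_k(X;\Z)$. \emph{Definable} refers to the Pfaffian closure of the real field, which is o-minimal \cite{Sp}. An \emph{open box} is a product of open intervals, bounded or not, and a \emph{closed box} is a product of compact intervals. For $A\subset\R\times\R^{m-1}$, the set $A_t\subset\R^{m-1}$ is its slice at $x_1=t$, and $\bd A$ is its boundary. Logarithms are binary. All constants in $O(\cdot)$ are absolute.

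\section{Main result}

\begin{definition}
Analytic functions $g_1,\dots,g_\ell$ on an open box form a \emph{Pfaffian chain} of order $\ell$ and degree $\alpha$ if each $\partial g_j/\partial x_i$ is a polynomial of degree at most $\alpha$ in $x,g_1,\dots,g_j$. A polynomial of degree at most $\beta$ in $x,g_1,\dots,g_\ell$ is a \emph{Pfaffian function} of degree $(\alpha,\beta)$.
\end{definition}

Let $\Omega_0,\dots,\Omega_\nu$ be open boxes, $\nu\ge0$, and let
\begin{equation}\label{eq:X}
X=\{x\in\Omega_0\mid \mathsf Q_1y_1\in\Omega_1\cdots \mathsf Q_\nu y_\nu\in\Omega_\nu\ \ \mathcal F(x,y_1,\dots,y_\nu)\},
\end{equation}
where $\mathsf Q_i\in\{\exists,\forall\}$ and $\mathcal F$ is any Boolean combination of conditions $h=0$ and $h>0$. We say that \eqref{eq:X} has \emph{format} $(\nu,n,\ell,s,d)$ if it has at most $n$ variables in total and at most $s$ functions $h$, all Pfaffian on $\Omega_0\times\dots\times\Omega_\nu$, with a common chain of order at most $\ell$ and with $\alpha,\beta\le d$. When $\nu=0$ the set $X$ is \emph{semi-Pfaffian}. We assume $n,d\ge2$, $s\ge1$, and put
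$$P:=(2^\ell sd)^{\ell+1}.$$

\begin{definition}
$\size(X):=\rank H_*(X)+\log|\Tors H_*(X)|$.
\end{definition}

\begin{theorem}\label{th:main}
For every set $X$ defined by a formula of format $(\nu,n,\ell,s,d)$,
$$\size(X)\le P^{\,n^{c}}=(2^\ell sd)^{(\ell+1)n^{c}},\qquad\text{where } c=2^{O(\nu+1)}.$$
\end{theorem}

By the universal coefficient theorem, the same expression bounds the number of primes $p$ for which the Betti numbers of $X$ modulo $p$ differ from the rational ones.

\begin{corollary}\label{cor:few}
Let $X$ be defined by a prenex formula over $\R$ with $\nu$ quantifier blocks, $n$ variables, and $s$ polynomials of arbitrary degrees containing $t$ different monomials in total. Then $\size(X)\le(2s)^{(n+t)^c}$, where $c=2^{O(\nu+1)}$.
\end{corollary}

The torsion term can be exponential even when the Betti numbers over all fields stay bounded.

\begin{example}
Let $\theta:Z\to S^1\subset\mathbb C$ be a semialgebraic model of the torus bundle with monodromy $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For $m\ge1$ the set
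$$\{(z,w_0,\dots,w_m)\in Z\times\mathbb C^{m+1}\mid \theta(z)=w_0,\ w_{j-1}=w_j^2\ (1\le j\le m)\}$$
is defined with $O(m)$ variables and $O(m)$ monomials of bounded degree. It is the torus bundle with monodromy $A^{2^m}$. The torsion of its first homology group has order $\operatorname{tr}A^{2^m}-2\ge2^{2^m}$.
\end{example}

The proof is organized as follows. In Section~\ref{sec:minimax} we replace quantifiers by minima and maxima over closed boxes, and bound the cardinalities of finite definable sets. In Section~\ref{sec:towers} this is used to build cell complexes of doubly exponential size. Section~\ref{sec:algebra} contains the linear algebra. In Section~\ref{sec:sweep} we carry out the sweep and settle the compact quantifier-free case. Section~\ref{sec:proof} reduces the theorem to that case.

\begin{remark}
Two natural questions are not answered here. We do not improve the quadratic dependence of the exponent on $\ell$, which comes from Khovanskii's theorem. We also do not prove that $X$ is homotopy equivalent to a simplicial complex of singly exponential size.
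\end{remark}

\section{Background}

We use definable choice, cell decomposition, triangulation, Hardt's triviality and the properties of dimension, as presented in \cite{Coste}. We also need the following results.

\begin{theorem}[\cite{Khov}; \cite{GV}, Th. 6.6]\label{th:khov}
A semi-Pfaffian set of format $(0,n,\ell,s,d)$ has at most $s^n2^{\ell(\ell-1)/2}O(nd)^{n+\ell}\le P^{O(n^2)}$ connected components.
\end{theorem}

Note that multiplying $\ell$ by $N\ge1$, and $s,d$ by $2^{O(N)}$, replaces $P$ by at most $P^{O(N^2)}$.

\begin{theorem}[Vietoris--Smale, \cite{Smale}]\label{th:smale}
A continuous definable surjection of compact definable sets with $k$-connected fibres is a $(k+1)$-connected map. In particular, it induces isomorphisms of $H_i$ for $i\le k$, and it is a homotopy equivalence if the fibres are contractible.
\end{theorem}

For a locally Lipschitz function $\varphi$, the \emph{generalized gradient} $D\varphi(x)$ is the convex hull of the limits of gradients of $\varphi$ at points tending to $x$.

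\begin{theorem}[\cite{Clarke}, Ch. 2]\label{th:clarke}
The map $D\varphi$ is locally bounded and has a closed graph. Moreover:
\begin{itemize}
\item[(i)] if $\varphi(x')\ge\varphi(x)+p\cdot(x'-x)-o(|x'-x|)$, then $p\in D\varphi(x)$;
\item[(ii)] each generalized gradient of the restriction of $\varphi$ to an affine subspace is the restriction of a generalized gradient of $\varphi$;
\item[(iii)] if $\varphi$ is built from finitely many smooth functions $h_i$ by taking minima and maxima, then $D\varphi(x)$ lies in the convex hull of $\{\nabla h_i(x)\mid h_i(x)=\varphi(x)\}$.
\end{itemize}
\end{theorem}

\section{Approximation by minimax functions}\label{sec:minimax}

\begin{definition}
A \emph{minimax function} with $\nu$ blocks on $\Omega_0$ has the form
$$\varphi(x)=\mathop{\mathsf M_1}_{y_1\in Q_1}\cdots\mathop{\mathsf M_\nu}_{y_\nu\in Q_\nu}\chi(x,y_1,\dots,y_\nu).$$
Here $\mathsf M_i\in\{\min,\max\}$, the $Q_i\subset\Omega_i$ are closed boxes, and $\chi$ is built from finitely many Pfaffian functions on $\Omega_0\times\dots\times\Omega_\nu$ by minima and maxima. The format of $\varphi$ is defined as for \eqref{eq:X}.
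\end{definition}

Minimax functions are locally Lipschitz. The minimum or maximum of several minimax functions with the same sequence $\mathsf M_1,\dots,\mathsf M_\nu$ is again of this form: rename the bound variables so that they are disjoint, and merge the corresponding blocks.

The next two statements adapt the telescope of \cite{GV}. We put it in a form symmetric under taking complements, so that it can be iterated.

\begin{lemma}\label{le:layers}
Let $A\subset\R^m$ be compact and definable, and let $\gamma$ be a definable map on $A$. To each compact definable $L\subset A$ such that $\gamma|_L$ is continuous, assign an open definable set $O(L)\supset L$. Then $A$ is covered by $m+1$ of the sets $O(L)$.
\end{lemma}

\begin{proof}
Triangulate $A$ so that $\gamma$ is continuous on each open simplex. Let $L_j$ be the $j$-skeleton with $O(L_0),\dots,O(L_{j-1})$ removed. By induction $L_j$ misses the $(j-1)$-skeleton. So it is a disjoint union of compact subsets of open $j$-simplices, and $\gamma|_{L_j}$ is continuous. The sets $O(L_0),\dots,O(L_m)$ cover $A$.
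\end{proof}

\begin{proposition}\label{pr:sep}
Let $X$ be as in \eqref{eq:X}, and let $A\subset X$ and $A'\subset\Omega_0\setminus X$ be compact definable sets. There is a minimax function, negative on $A$ and positive on $A'$, of format $(\nu,N,N\ell,4Ns,d)$, where $N=(n+1)^{\nu+1}$. Its operation $\mathsf M_i$ is $\min$ if $\mathsf Q_i=\exists$, and $\max$ if $\mathsf Q_i=\forall$.
\end{proposition}

\begin{proof}
We may assume $A\neq\emptyset$. Let $\nu=0$, and let $\gamma(x)$ be the vector of signs of the functions $h$ at $x$. Suppose $\gamma$ is continuous on a compact $L\subset A$. Then there is $\delta>0$ such that all nonzero values of the $|h|$ on $L$ exceed $\delta$. For each sign vector occurring on $X$, take the maximum of the functions $\delta-h$, $\delta+h$, $|h|-\eps$, chosen according as the sign of $h$ is $+$, $-$ or $0$. Let $\varphi_L$ be the minimum of these maxima.

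For $\eps>0$ the function $\varphi_L$ is negative on $L$. For $\eps=0$ it is positive outside $X$, so for small $\eps>0$ it is positive on $A'$. Apply Lemma~\ref{le:layers} with $O(L)=\{\varphi_L<0\}$ and take the minimum of the at most $n+1$ functions obtained.

Let $\nu>0$. Passing to the complement and changing the sign, we may assume that $\mathsf Q_1=\exists$. Thus $X$ is the projection of a set $\widetilde X\subset\Omega_0\times\Omega_1$ defined with $\nu-1$ blocks. Choose a definable section $\gamma:A\to\widetilde X$. If $\gamma$ is continuous on a compact definable $L$, then $\gamma(L)$ is compact and lies in $\Omega_0\times Q$ for a closed box $Q\subset\Omega_1$. By induction there is a minimax function $\psi$, negative on $\gamma(L)$ and positive on $A'\times Q$. Then $\varphi_L=\min_{y\in Q}\psi$ is negative on $L$ and positive on $A'$. Conclude by Lemma~\ref{le:layers} as before.
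\end{proof}

\begin{corollary}\label{cor:compact}
There are a closed box $Q\subset\Omega_0$ and a minimax function $\varphi$ of the above format such that $H_*(X)$ is a direct summand of $H_*(\{x\in Q\mid\varphi(x)\le0\})$.
\end{corollary}

\begin{proof}
Identify $\Omega_0$ definably with an open cube, and triangulate the closed cube compatibly with $X$ and with the boundary. In the barycentric subdivision, let $A$ be the full subcomplex spanned by the barycentres of the simplices of $X$, and let $U$ be the union of the open stars of its vertices. Then $A\subset X\subset U\subset\Omega_0$, and both $X$ and $U$ deformation retract to $A$. Take $Q\supset A$ and apply Proposition~\ref{pr:sep} with $A'=Q\setminus U$. The set $\{x\in Q\mid\varphi\le0\}$ lies between $A$ and $U$, so it retracts to $A$.
\end{proof}

The following estimate will be used with a large number of blocks.

\begin{proposition}\label{pr:finite}
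A finite subset of $\R$ defined by a formula of format $(\nu,n,\ell,s,d)$ has at most $P^{\,n^{O((\nu+1)^2)}}$ elements.
\end{proposition}

\begin{proof}
Let $\varphi$ be locally Lipschitz on an open subset of $\R^m$. Call a definable set $\Lambda\subset\R^m\times\R\times\R^m$ an \emph{envelope} of $\varphi$ if
\begin{itemize}
\item[(a)] $(x,\varphi(x),p)\in\Lambda$ whenever $p\in D\varphi(x)$;
\item[(b)] on each definable curve $(x,v,p)$ in $\Lambda$ we have $\dot v=p\cdot\dot x$, except at finitely many values of the parameter.
\end{itemize}
(Compare the conservative fields of \cite{BP}.) Let $\Lambda^{\rm co}$ be obtained from $\Lambda$ by replacing the fibre over each $(x,v)$ with its convex hull. By Carath\'eodory's theorem, $\Lambda^{\rm co}$ is defined existentially from $m+1$ copies of $\Lambda$. By definable choice it inherits (b).

We construct envelopes of minimax functions. For the innermost function $\chi$, take the union $\Lambda$ of the sets $\{(x,h(x),\nabla h(x))\}$ over its Pfaffian functions $h$. Then $\Lambda^{\rm co}$ is an envelope, by Theorem~\ref{th:clarke}(iii).

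Now let $\varphi(x)=\min_{y\in Q}\psi(x,y)$ with $Q=\prod[a_j,b_j]$, and let $\Lambda_\psi$ be an envelope of $\psi$. Let $\Lambda$ consist of the triples $(x,v,p)$ for which there exist $y\in Q$ and $p'$ with
\begin{equation}\label{eq:kkt}
((x,y),v,(p,p'))\in\Lambda_\psi,\qquad p'_j(y_j-a_j)(y_j-b_j)=0\ \text{ for all }j.
\end{equation}
A definable curve in $\Lambda$ lifts to a curve satisfying \eqref{eq:kkt}, on which $p'\cdot\dot y=0$ almost everywhere. This gives (b).

Suppose $\varphi$ is differentiable at $x$, and the minimum is attained at $y$. Apply Theorem~\ref{th:clarke}(i),(ii) to $\psi$, with the second argument restricted to the open face of $Q$ containing $y$. We obtain $(\nabla\varphi(x),p')\in D\psi(x,y)$ with $p'$ satisfying the equations in \eqref{eq:kkt}. These conditions pass to limits, since $Q$ is compact and $D\psi$ is locally bounded with closed graph. Hence $\Lambda^{\rm co}$ is an envelope of $\varphi$. Maxima are treated by a change of sign.

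Let $X\subset\R$ be the given finite set. By Proposition~\ref{pr:sep}, some minimax function $\varphi$ is negative on $X$ and positive at the midpoints of the gaps of $X$. For all small $|\eta|$ the equation $\varphi=\eta$ has at least $|X|-1$ solutions. Let $\Gamma$ be the projection to the $(x,v)$-plane of the envelope constructed above. By (b) and definable choice, $\Gamma$ contains no vertical segment, so $\dim\Gamma\le1$. We can therefore choose $\eta$ so that $\Gamma\cap\{v=\eta\}$ is finite.

This finite set contains all the solutions and is a projection of a semi-Pfaffian set. We took $\nu+1$ convex hulls, each using at most $N+1$ copies. So the semi-Pfaffian set has format $(0,N',N'\ell,N's,O(d))$ with $N'=N^{O(\nu+1)}$. Apply Theorem~\ref{th:khov}.
\end{proof}

\section{Cellular construction}\label{sec:towers}

All cell complexes below are finite and regular, with definable cells. For a subcomplex $Y$ of $K$, we write $C(K|Y)$ for its cellular chain complex. Chains carry the $\ell^1$-norm with respect to the basis of cells, and homomorphisms carry the operator norm.

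\subsection{Towers}
A \emph{stack} over a complex $K'$ in $\R^{m-1}$ is given by continuous definable functions $-R=\xi_0<\dots<\xi_e=R$ on each cell $\sigma$, where $R$ is a common constant. Each function must extend continuously to $\overline\sigma$, and coincide on each boundary cell with one of the functions given there. The cells of the stack are the graphs and the bands between consecutive graphs.

A stack is a regular complex. Indeed, identify $\overline\sigma$ with the unit ball, and let $Y$ be the subset of the sphere on which the two walls of a band agree. Rescaling the vertical segments takes the closed band homeomorphically onto the convex body $\{(x,u)\mid x\in\overline\sigma,\ |u|\le\min_{y\in Y}(1-x\cdot y)\}$, and the open band onto its interior. (If $Y=\emptyset$, use $|u|\le1$.)

For two such functions $\xi\le\xi'$, let $\xi(\sigma)$ denote the graph over $\sigma$, and $[\xi,\xi'](\sigma)$ the sum of the bands between them. With the product orientations,
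\begin{equation}\label{eq:bd}
\partial\,\xi(\sigma)=\xi(\partial\sigma),\qquad \partial\,[\xi,\xi'](\sigma)=\xi'(\sigma)-\xi(\sigma)-[\xi,\xi'](\partial\sigma).
\end{equation}

\begin{definition}
A \emph{tower} in $\R^1$ is a subdivided segment. A tower in $\R^m$ is the image, under a polynomial automorphism, of a stack over a tower in $\R^{m-1}$. A tower is \emph{fibred} if all automorphisms involved preserve the coordinate $x_1$.
\end{definition}

Let $K$ be a fibred tower over a segment with vertices $t_0<\dots<t_L$, and let $W$ be a subcomplex. Each slice $K_t$ is a tower. By \eqref{eq:bd}, the complex $U_i:=C(K_t|W_t)$ is the same for all $t\in(t_{i-1},t_i)$. Put $V_i:=C(K_{t_i}|W_{t_i})$. For $u\in U_i$ let $\widehat u$ be the chain over $(t_{i-1},t_i)$ with slices $u$. Then $C(K|W)=\bigoplus V_i\oplus\bigoplus\widehat U_i$ as a group, and
\begin{equation}\label{eq:zigzag}
\partial\widehat u=\rho_iu-\lambda_iu-\widehat{\partial u}.
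\end{equation}
Here $\lambda_i:U_i\to V_{i-1}$ and $\rho_i:U_i\to V_i$ are augmentation-preserving chain maps, of norm at most the number of cells of $K$. Subdividing the segment at $t$, we see that a cycle $u$ in $W_t$ is homologous to $\lambda_iu$ and to $\rho_iu$ in the part of $W$ over $[t_{i-1},t_i]$.

\begin{lemma}\label{le:refine}
Let $K,K'$ be towers in $\R^m$ with at most $M$ cells, $M>m$. Suppose the skeleta of $K$ are subcomplexes of $K'$. For each subcomplex $Y$ of $K$ there are chain maps
$$C(K|Y)\xrightarrow{\ {\rm sd}\ }C(K'|Y)\xrightarrow{\ \kappa\ }C(K|Y)$$
of norm $M^{O(m)}$, with $\kappa\circ{\rm sd}={\rm id}$. They induce the identity on $H_*(Y)$, and take chains lying in a closed cell of $K$ to chains lying in the same closed cell.
\end{lemma}

\begin{proof}
The augmented chain complex of a closed cell of $K$ has a contraction of norm at most $mM+1$. To see this for a closed band with lower wall $f$, send each graph $\xi(\tau)$ to $[f,\xi](\tau)$ and each band to $0$. By \eqref{eq:bd} this is a chain homotopy, of norm at most $M$, from the identity to the projection onto the lower wall. A closed graph is isomorphic to a closed cell of the base, so we can continue by induction.

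Each cell $\tau$ of $K'|Y$ lies in one cell $\sigma$ of $K$. Let ${\rm sd}$ be the subdivision operator. If $\tau$ is a vertex, let $\kappa(\tau)$ be a vertex of $\overline\sigma$. Otherwise define $\kappa(\tau)$ by applying the contraction of $\overline\sigma$ to $\kappa(\partial\tau)$. The norm is $M^{O(m)}$.

Finally, an augmentation-preserving chain endomorphism $\phi$ of $C(K|Y)$ which preserves each closed cell is the identity. Indeed, by induction on $\dim\sigma$, the chain $\phi(\sigma)-\sigma$ is a reduced cycle of top dimension in the ball $\overline\sigma$, hence zero.
\end{proof}

\subsection{Existence of towers}
Fix $n,\ell,s,d$. An \emph{atom} states that a tuple of variables belongs to a semi-Pfaffian set of format $(0,O(n),\ell,s+O(n),2^{O(n)}sd)$, with arbitrary real coefficients. A set has \emph{height} at most $q$ if it is defined by a formula whose syntax tree has depth at most $q$. The leaves are atoms. The other nodes are negations, quantifiers over one real variable, and conjunctions or disjunctions of at most $s+O(n)$ terms. The implied constants are fixed large enough for the constructions below.

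Suppose $q\le n^{O(1)}$. Merging the prefixes of the branches, we get a prenex formula with $n^{O(1)}$ blocks, and with $(2s)^{n^{O(1)}}$ variables and atoms. By Proposition~\ref{pr:finite}, a nonempty finite set $A\subset\R$ of height $n^{O(1)}$ satisfies
\begin{equation}\label{eq:count}
\log|A|\le P^{\,n^{O(1)}}.
\end{equation}

The next proof follows the usual triangulation of definable functions \cite[Ch. 4]{Coste}, keeping track of heights.

\begin{proposition}\label{pr:tower}
Let $m\le n+1$. Suppose we are given at most $s+O(n)$ compact sets $A_i\subset\R^m$ of height at most $q\le n^{O(1)}$. They are subcomplexes of a fibred tower whose skeleta have height at most $q+O(m^3)$. The logarithm of the number of its cells is at most $P^{\,n^{O(1)}}$.
\end{proposition}

\begin{proof}
For $m=1$ subdivide a large segment at the points of the sets $\bd A_i$. Let $m\ge2$.

\emph{Boundaries.} Let $Z$ be the closure of $\bigcup_{i,t}\{t\}\times\bd((A_i)_t)$. This union has dimension at most $m-1$, so its frontier has dimension at most $m-2$. Hence every slice $Z_t$ is nowhere dense.

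Let $T$ be the set of values of $x_1$ on $\bigcup_i\bd A_i\setminus Z$. In a small box around a point of $\bd A_i\setminus Z$, each slice is either inside or outside $A_i$. So for $t\in T$ some $\bd A_i$ contains an open part of the hyperplane $x_1=t$. It follows that $T$ is finite.

\emph{Change of coordinates.} We arrange that the projection $\pi$ along $x_m$ has finite fibres on $Z$. For $m=2$ this already holds. For $m\ge3$ consider the curves $u\mapsto(t,a+p(u),u)$, where $a\in\R^{m-2}$ and $p:\R\to\R^{m-2}$ is polynomial of degree at most $m$ with $p(0)=0$.

If such a curve meets $Z$ in an infinite set, then it meets $Z$ at distinct rational $u_0,\dots,u_m$ for which the slices $Z\cap\{x_1=t,\ x_m=u_j\}$ have dimension at most $m-3$. For fixed $u_j$, interpolation shows that these triples $(t,a,p)$ form a set of dimension at most $1+(m+1)(m-3)<m(m-2)$. The space of all $p$ has dimension $m(m-2)$, so some $p$ occurs in none of these countably many sets. The change $(t,x',u)\mapsto(t,x'-p(u),u)$ has the required effect.

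\emph{The base.} Let $B_0$ be a closed box containing all $\pi(A_i)$. Let $B_{j+1}$ consist of the points of $B_j$ having no neighbourhood in $B_j$ over which $Z$ and all $Z\cap A_i$ are covering spaces, possibly empty. This set is compact.

Decompose $B_j$ into cells over which all these sets are disjoint unions of continuous graphs. Then $B_{j+1}$ lies in the union of the frontiers of the cells. So the dimension drops at each step, and $B_m=\emptyset$. A proper map is a covering exactly when it is open and locally injective, so each step adds $O(m)$ to the height. Apply the induction hypothesis to $B_0,\dots,B_{m-1}$ and $B_0\cap\{x_1\in T\}$, obtaining a tower $K'$.

\emph{The stack.} Over a cell $\sigma$ of $K'$, the set $Z$ is a disjoint union of continuous graphs, and each $Z\cap A_i$ is a union of some of them. As $K'$ is regular, $\sigma$ is locally connected at each point of $\overline\sigma$. The limit values of one of our functions at such a point therefore form a connected subset of a finite fibre of $Z$. Thus the function extends continuously to $\overline\sigma$, and over each boundary cell its graph is a sheet of $Z$. Adding the constants $\pm R$ for a large $R$, we obtain a stack $K$.

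A band on which $x_1\notin T$ misses every $\bd A_i$. A band lying in a slice $x_1=t\in T$ misses every $\bd((A_i)_t)$. Bands over cells outside $B_0$ miss all $A_i$. Hence each $A_i$ is a subcomplex.

The $j$-skeleton of $K$ consists of the graphs over the $j$-skeleton of $K'$ and the vertical segments over its $(j-1)$-skeleton. Altogether, the passage from $m-1$ to $m$ costs $O(m^2)$ in height. The number of graphs over a cell is bounded by \eqref{eq:count}, and the number of cells is at most a product of $m$ such bounds.
\end{proof}

\section{Chain complexes with bounded norms}\label{sec:algebra}

A \emph{based complex} is a finitely generated chain complex of free Abelian groups with a chosen homogeneous basis. We use $\ell^1$-norms, and always assume $E\ge2$.

\begin{definition}
A based complex $C$ is \emph{$(r,E)$-dominated} if there are a based complex $R$ of total rank at most $r$, chain maps $p:C\to R$ and $i:R\to C$, and a homotopy $h$ with $ip-1=\partial h+h\partial$, such that $\partial_C,\partial_R,i,p,h$ have norms at most $E$.
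\end{definition}

\begin{lemma}\label{le:ext}
Let $C$ be a based complex with $\|\partial\|\le E$.
\begin{itemize}
\item[(i)] If the identity of $C$ factors, by chain maps of norm at most $E$, through an $(r,E)$-dominated complex, then $C$ is $(r,E^3)$-dominated.
\item[(ii)] A direct sum of $(r_j,E)$-dominated complexes is $(\sum r_j,E)$-dominated.
\item[(iii)] Let $C$ be filtered by subcomplexes spanned by subsets of the basis. If the $k$ successive quotients are $(r_j,E)$-dominated, then $C$ is $(\sum r_j,E^{4k^2})$-dominated.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate. In (iii) let first $k=2$. Write $\partial=\partial_0+\delta$, where $\partial_0$ is the differential of the direct sum of the two quotients, and take $R,i,p,h$ for this direct sum. As in the homological perturbation lemma, put
$$\partial_R'=\partial_R+p\delta i,\qquad i'=i+h\delta i,\qquad p'=p+p\delta h,\qquad h'=h+h\delta h.$$
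Every product containing $\delta$ twice vanishes, and $\partial_0\delta=-\delta\partial_0$. It follows that $(\partial_R')^2=0$, that $i',p'$ are chain maps, and that $i'p'-1=\partial h'+h'\partial$. The norms are at most $E^4$. For general $k$, split the filtration in halves $\lceil\log k\rceil$ times.
\end{proof}

For a homology class $a$, let $|a|$ be the least norm of a real cycle representing its image in $H_*(C;\R)$.

\begin{lemma}\label{le:linear}
Let $C$ be $(r,E)$-dominated, $r\ge1$. Then $\rank H_*(C)\le r$ and $|\Tors H_*(C)|\le E^r$. Moreover, for some $G=E^{O(r)}$:
\begin{itemize}
\item[(i)] each integral boundary $z$ bounds an integral chain of norm at most $G\|z\|$;
\item[(ii)] each integral class $a$ contains a cycle of norm at most $G(1+|a|)$;
\item[(iii)] $H_*(C;\R)$ is spanned by classes of integral cycles of norm at most $G$;
\item[(iv)] each integral class of infinite order has $|a|\ge1/G$.
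\end{itemize}
\end{lemma}

\begin{proof}
The group $H_*(C)$ is a direct summand of $H_*(R)$. All minors of $\partial_R$ are at most $E^r$ in absolute value, and $|\Tors H_*(R)|$ divides a nonzero minor of maximal size. By Cramer's rule, the real kernels of $\partial_R$ and of its transpose have bases of integer vectors of norm $E^{O(r)}$. The first basis gives (iii). In (iv), some vector of the second basis takes a nonzero integer value on $pa$.

For (i), Cramer's rule gives a real solution of $\partial_Ry=pz$ of norm $E^{O(r)}\|z\|$. An integer solution exists, and adding integer multiples of the kernel basis brings it within $E^{O(r)}$ of the real one. Then $z=\partial(iy-hz)$.

For (ii), let $z$ be a real cycle in the class $a$ with $\|z\|=|a|$. Write $pz=y+\partial_Ru$, where $y$ is an integral cycle in the class $pa$ and $u$ is real. Round $u$ to an integer vector $u'$ and take $i(y+\partial_Ru')$.
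\end{proof}

The point of the next lemma is the polynomial dependence on $L$.

\begin{lemma}\label{le:unip}
Let $\Lambda$ be a lattice in a real vector space $H$ of dimension $b\ge1$, and let $H_1\subset\dots\subset H_b=H$ be a complete flag. Let $|\cdot|_1,\dots,|\cdot|_L$ be norms on $H$ such that:
\begin{itemize}
\item[(a)] in each norm, nonzero vectors of $\Lambda$ have length at least $1/E$;
\item[(b)] in each norm, each $H_j$ is spanned by vectors of $\Lambda$ of length at most $E$;
\item[(c)] of any two consecutive norms, one is at most $E$ times the other.
\end{itemize}
Then any two of the norms differ by a factor of at most $(LE)^{O(b^4)}$.
\end{lemma}

\begin{proof}
Replacing $E$ by $bE$, we may assume that the norms are Euclidean. By (b) the covolume of $\Lambda\cap H_j$ is at most $E^{O(b^2)}$ in each norm. By (a) and Minkowski's theorem it is at least $E^{-O(b^2)}$.

Fix a basis of $\Lambda$ adapted to the flag. By orthogonalization, $|x|_i=\|D_iN_ix\|_2$, where $N_i$ is upper triangular and unipotent, and $D_i$ is diagonal. The entries of $D_i$ are ratios of consecutive covolumes. So $|x|_i$ and $\|N_ix\|_2$ differ by a factor $E^{O(b^2)}$.

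By (c), either $N_{i+1}N_i^{-1}$ or its inverse has norm $E^{O(b^2)}$. The inverse of a unipotent matrix $1+S$ is $\sum_{j<b}(-S)^j$. Hence both matrices have the form $1+S$, with $S$ strictly upper triangular and $\|S\|\le B=E^{O(b^3)}$. Any $N_jN_i^{-1}$ is a product of at most $L$ such matrices. When it is expanded, the terms with $b$ or more factors $S$ vanish. Its norm is therefore at most $b(LB)^b$.
\end{proof}

\section{Compact semi-Pfaffian sets}\label{sec:sweep}

A \emph{basic set} has the form $\{x\in\Omega\mid f_1\ge0,\dots,f_k\ge0\}$, where the $f_j$ are Pfaffian on an open box $\Omega$, and some of the inequalities are linear ones defining a closed box in $\Omega$.

Fix $n,\ell,s,d$. For $1\le m\le n$ call a pair $(Y,K)$ \emph{admissible in $\R^m$} if the following hold.
\begin{itemize}
\item $Y\subset\R^m$ is a basic set with a chain of order at most $\ell$ and degree at most $d$. It is defined by at most $s+2(n-m)$ functions, whose degrees $\beta$ have sum less than $2^{n-m}(sd+1)$.
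\item $Y$ is a subcomplex of the tower $K$. The tower has at most $M$ cells, and its skeleta have height at most $(n-m+1)q_0$.
\end{itemize}
Here $q_0=O(n^3)$ is chosen large enough to cover three successive applications of Proposition~\ref{pr:tower}, with products by a segment and slices taken in between. Then $M=2^\Delta$, where $\Delta=P^{\,n^{O(1)}}\ge n$ is chosen so that Proposition~\ref{pr:tower} produces at most $M$ cells from sets of height at most $(n+1)q_0$. We also take $\Delta$ larger than the bound $P^{\,n^{O(1)}}$ in Step~2 below, which does not depend on $K$.

\begin{proposition}\label{pr:sweep}
For each admissible pair in $\R^m$ the complex $C(K|Y)$ is $(r_m,E_m)$-dominated, where $r_m=(5\Delta)^m$ and $\log E_m\le\Delta^{O(m^2)}$.
\end{proposition}

\begin{proof}
For $m=1$ the set $Y$ is a union of at most $\Delta$ points and subdivided segments. Contracting each of them to a vertex, we can take $E_1=M$.

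Let $m\ge2$. We say that a quantity is \emph{controlled} if its logarithm is at most $\Delta^{O(m)}\log E_{m-1}$. It suffices to prove $(r_m,E)$-domination with a controlled $E\ge E_{m-1}$.

\smallskip
\emph{Step 1: smoothing.} Let $f_1,\dots,f_k$ define $Y$. Following Milnor \cite{Milnor}, put
$$W^\eps=\Big\{x\ \Big|\ f_j+\eps\ge0\ \text{ for all } j,\quad \prod_j(f_j+\eps)\ge c\,\eps^k\Big\},\qquad 0\le\eps\le\eps_0,$$
where $\eps_0$ is small and $c\in(0,1)$ is a regular value of the function $\eps^{-k}\prod(f_j(x)+\eps)$ of $(\eps,x)$, $\eps>0$. Then $W^0=Y\subset W^\eps$. By Sard's theorem, for almost all $\eps>0$ the basic set $W^\eps$ is a compact domain whose boundary is a regular level of the product, on which all factors are positive.

Apply Proposition~\ref{pr:tower} in $\R^{m+1}$, with $\eps$ as the first coordinate, to the total space of this family and to the products of $[0,\eps_0]$ with the skeleta of $K$. In the resulting tower $\widetilde K$, the point $0$ is a vertex of the base segment. Fix a generic $\eps$ in the open interval following $0$, and put $W=W^\eps$. Lemma~\ref{le:refine} and \eqref{eq:zigzag} give chain maps
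$$C(K|Y)\xrightarrow{\ {\rm sd}\ }C(\widetilde K_\eps|W)\xrightarrow{\ \lambda\ }C(\widetilde K_0|Y)\xrightarrow{\ \kappa\ }C(K|Y).$$
The product of $[0,\eps_0]$ with a closed cell of $K$ is a subcomplex of $\widetilde K$. So the composition preserves the augmentation and each closed cell. As in Lemma~\ref{le:refine}, it is the identity.

Now apply Proposition~\ref{pr:tower} in $\R^m$ to the skeleta of $\widetilde K_\eps$. We obtain a fibred tower $K'$ refining $\widetilde K_\eps$. By Lemmas~\ref{le:refine} and \ref{le:ext}(i), it suffices to dominate $C(K'|W)$. Each pair $(W_t,K'_t)$ is admissible in $\R^{m-1}$, whether or not the slice is smooth. So all the complexes $U_i,V_i$ in \eqref{eq:zigzag} are $(r_{m-1},E_{m-1})$-dominated.

\smallskip
\emph{Step 2: exceptional values.} Let $\Sigma=\bd W$, and let $g$ be a nonzero linear form on $\R^{m-1}$. Call $t$ \emph{exceptional} if it is a critical value of $x_1|_\Sigma$, or if $g|_{\Sigma_t}$ has a degenerate critical point or two critical points with equal values.

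For a fixed regular value $t$, almost every $g$ is a Morse function on $\Sigma_t$, by Sard's theorem for the Gauss map. Its critical values, as functions of $g$, have the critical points as their gradients. These are distinct, so the values are distinct for almost every $g$. Counting dimensions in the space of pairs $(t,g)$, we can fix $g$ with finitely many exceptional values.

The exceptional values form a projection of a semi-Pfaffian set. It involves $O(m)$ variables, two copies of the chain, and derivatives of order at most two of the equation of $\Sigma$. By Theorem~\ref{th:khov} there are at most $P^{\,n^{O(1)}}\le\Delta$ of them.

\smallskip
\emph{Step 3: transport of homology.} Let $J=[t_a,t_b]$ be a segment between two vertices of the base of $K'$ which contains no exceptional value. The part $W_J$ of $W$ over $J$ is a trivial bundle. So inclusions identify the homology of each slice $W_t$, $t\in J$, with $H_*(W_J)$. Fix a degree $k$, let $H=H_k(W_J;\R)$, and let $\Lambda\subset H$ be the image of the integral homology. Then $\dim H\le r_{m-1}$. Each of the complexes
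$$V_a,\ U_{a+1},\ V_{a+1},\ \dots,\ U_b,\ V_b$$
defines a norm on $H$, and there are at most $M$ of them. \emph{We claim that any two of these norms differ by a controlled factor.}

We check the hypotheses of Lemma~\ref{le:unip}. Condition (a) is Lemma~\ref{le:linear}(iv). Condition (c) holds because $\lambda_i,\rho_i$ have norms at most $M$.

The critical values of $g|_{\Sigma_t}$ are smooth functions of $t\in J$ which never coincide. Choose smooth functions $w_0(t)<\dots<w_e(t)$ separating them, with $w_0$ below and $w_e$ above all of them. Put $W_t^j=W_t\cap\{g\le w_j(t)\}$. For each $j$ these sets form a compact manifold with corners on whose strata $t$ is a submersion, hence a trivial bundle over $J$. So the image $H_j$ of $H_k(W_t^j;\R)$ in $H$ does not depend on $t$.

The form $g$ has no critical points in the interior of $W_t$. By Morse theory for manifolds with boundary, $W_t^j$ is obtained from $W_t^{j-1}$, up to homotopy, by attaching at most one cell. Since $W_t^0=\emptyset$ and $W_t^e=W_t$, the subspaces $H_j$ form a complete flag after repetitions are omitted.

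Fix $t$ and $j$. Apply Proposition~\ref{pr:tower} to $W_t^j$ and the skeleta of $K'_t$, obtaining a tower $K''$. The pair $(W_t^j,K'')$ is admissible in $\R^{m-1}$. By induction and Lemma~\ref{le:linear}(iii), the real homology of $W_t^j$ is spanned by integral cycles of controlled norm. The map $\kappa:C(K''|W_t)\to C(K'_t|W_t)$ takes them to integral cycles of controlled norm spanning $H_j$. This is condition (b), and the claim follows.

\smallskip
\emph{Step 4: contraction over $J$.} Let $F_i\subset C(K'|W)$ be the subcomplex over $[t_0,t_i]$. We show that $F_b/F_a$ has a contraction of controlled norm. Let
$$z=\sum_{a<i\le b}(v_i+\widehat u_i),\qquad v_i\in V_i,\ u_i\in U_i,$$
be a nonzero integral cycle in this quotient. By \eqref{eq:zigzag}, with $u_{b+1}=0$,
$$\partial u_i=0,\qquad \partial v_i+\rho_iu_i-\lambda_{i+1}u_{i+1}=0\qquad(a<i\le b).$$
Since each $\rho_i$ induces an isomorphism in homology, descending induction shows that every $u_i$ is a boundary. Fill each one separately, $u_i=\partial u_i'$, using Lemma~\ref{le:linear}(i). Then $z+\partial\sum\widehat{u'_i}=\sum v_i'$, where the $v_i'\in V_i$ are cycles.

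Consider the integral class $\sum_{j\ge i}[v'_j]\in H_*(W_J)$. By Step~3, its norm measured in $U_i$ is at most a controlled multiple of $\|z\|$. Represent it by a cycle $u_i''\in U_i$ as in Lemma~\ref{le:linear}(ii). In the quotient,
$$\sum v'_i-\partial\sum\widehat{u''_i}=\sum(v_i'-\rho_iu_i''+\lambda_{i+1}u''_{i+1}),\qquad u''_{b+1}=0.$$
Each term on the right is a boundary in $V_i$, and we fill it by Lemma~\ref{le:linear}(i). Thus $z$ bounds a chain of norm at most $\Phi\|z\|$, with $\Phi$ controlled.

Define $h(\sigma)$ on cells, by induction on the dimension, as such a filling of $-\sigma-h(\partial\sigma)$. Then $\partial h+h\partial=-1$ and $\|h\|\le(2M\Phi)^{m+1}$. So $F_b/F_a$ is $(0,E)$-dominated with a controlled $E$.

\smallskip
\emph{Step 5: assembling.} At most $2\Delta$ segments $[t_{i-1},t_i]$ contain an exceptional value. For each of them $F_i/F_{i-1}$ has the subcomplex $V_i$, and the quotient is a shift of $U_i$. The other segments form at most $2\Delta+1$ maximal runs, to which Step~4 applies. Together with $F_0=V_0$, this gives a filtration of $C(K'|W)$ with $O(\Delta)$ quotients. At most $4\Delta+1$ of them contribute the rank $r_{m-1}$, and the rest contribute $0$. Lemma~\ref{le:ext}(iii) completes the proof.
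\end{proof}

\begin{theorem}\label{th:closed}
Let $\varphi$ be a minimax function of format $(0,n,\ell,s,d)$, and let $Q$ be a closed box in its domain. Then $T=\{x\in Q\mid\varphi\le0\}$ has $\size(T)\le P^{\,n^{O(1)}}$.
\end{theorem}

\begin{proof}
We may assume $T\subset\R^n$ and count the inequalities defining $Q$ among the $s$ given ones. The set $T$ is defined by conjunctions and disjunctions of inequalities $f_j\ge0$. For $x\in T$, the inequalities which hold at $x$ define a basic set contained in $T$. Let $Y_1,\dots,Y_N$ be the distinct sets so obtained, and choose a point $x$ for each. For small $\eta>0$ these points lie in different components of $\{f_j+\eta\ne0\text{ for all }j\}$. Hence $N\le P^{O(n^2)}$.

Apply Proposition~\ref{pr:tower} to the sets $Q\cap\{f_j\ge0\}$, obtaining a tower $K$. Every intersection $Y_I=\bigcap_{i\in I}Y_i$ forms an admissible pair with $K$. The total complex of the Mayer--Vietoris double complex
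$$\bigoplus_{1\le|I|\le n+2}C(K|Y_I)$$
has homology $H_k(T)$ in degrees $k\le n$. Filter it by $|I|$. By Proposition~\ref{pr:sweep} and Lemma~\ref{le:ext}, it is $(r,E)$-dominated with $r,\log E\le P^{\,n^{O(1)}}$. By Lemma~\ref{le:linear}, $\size(T)\le r+r\log E$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

It remains to remove the blocks. We alternate fibred joins with Alexander duality, as in \cite{BZ}; see also \cite{GVZ}.

\begin{lemma}\label{le:block}
Let $T=\{x\in Q\mid\varphi\le0\}$, where $\varphi$ is a minimax function of format $(\nu,n,\ell,s,d)$, $\nu\ge1$. There is a set $T'$ of the same kind, of format $(\nu-1,N,N\ell,Ns,d)$ with $N=O(n^2)$, such that $\size(T)\le\size(T')$.
\end{lemma}

\begin{proof}
Suppose first that the outer operation is $\max$. Replace $\varphi$ by its maximum with the linear functions defining $Q$, and $Q$ by a slightly larger closed box. Then $T$ is unchanged and lies in the interior of $Q$. By Alexander duality and the universal coefficient theorem, $\size(T)\le\size(Q\setminus T)$. By Hardt's triviality, $Q\setminus T$ is homotopy equivalent to $\{x\in Q\mid\eta-\varphi\le0\}$ for small $\eta>0$. The outer operation of $\eta-\varphi$ is $\min$.

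So we may assume that $\varphi(x)=\min_{y\in Q'}\psi(x,y)$. Let $T'$ be the set of points $(x,y_0,\dots,y_{n+1},\mu)\in Q\times(Q')^{n+2}\times[0,1]^{n+2}$ such that
$$\sum_j\mu_j=1,\qquad\min\{\mu_j,\psi(x,y_j)\}\le0\ \text{ for all }j.$$
It has the required format and projects onto $T$. The fibre over $x\in T$ maps onto the join of $n+2$ copies of the nonempty set $\{y\in Q'\mid\psi(x,y)\le0\}$, by forgetting those $y_j$ for which $\mu_j=0$. The fibres of this map are boxes, and the join is $n$-connected. Applying Theorem~\ref{th:smale} twice, we get $H_k(T')\cong H_k(T)$ for all $k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Corollary~\ref{cor:compact}, and then Lemma~\ref{le:block} $\nu$ times. We obtain a set $T$ as in Theorem~\ref{th:closed}, with $\size(X)\le\size(T)$. Its format is $(0,N,N\ell,Ns,d)$, where $N=n^{2^{O(\nu+1)}}$. Hence $\size(X)\le P^{N^{O(1)}}$.
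\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
Let $z_1,\dots,z_n$ be all the variables. The quantifier-free part $\mathcal F(z)$ is equivalent to
$$\exists u\in\R^n\ \bigvee_{\sigma\in\{-1,0,1\}^n}\Big(\bigwedge_i z_i=\sigma_ie^{u_i}\ \wedge\ \mathcal F(\sigma_1e^{u_1},\dots,\sigma_ne^{u_n})\Big).$$
The functions $e^{u_i}$, together with the functions $e^{a\cdot u}$ for the $t$ exponent vectors $a$, form a Pfaffian chain of degree $1$. The new formula therefore has format $(\nu+1,2n,n+t,3^ns+3n,2)$, and Theorem~\ref{th:main} applies.
\end{proof}

\end{document}
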